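\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\GO}{\Omega}
\newcommand{\Gl}{\lambda}
\newcommand{\Ge}{\epsilon}
\newcommand{\Gk}{\kappa}
\newcommand{\ol}{\overline}

\begin{document}
\title{Optimal convergence rates for eigenvalues of the elastic
Neumann--Poincar\'e operator in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eigenvalues of the elastic Neumann--Poincar\'e operator on a smooth planar curve form two
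sequences, which converge to two points $\pm k_0$. We show that on a $C^{k,\alpha}$ curve they
converge at the rate $O(j^{-(k+\alpha-1)})$, that this rate is optimal, and that the constant in
it is an explicit multiple of the electro-static one. The errors in either sequence are
$p$-summable if and only if the Riemann mapping belongs to the Besov space $B^{1+1/p}_{p,p}$.
On a real analytic curve we prove exponential convergence with any exponent below one half of the
modified maximal Grauert radius, and the factor one half is optimal. We also explain why the two
sequences may have different exponential rates, and show that either can be the faster one.
\end{abstract}

\section{Introduction}

This paper determines how fast the eigenvalues of the elastic Neumann--Poincar\'e (NP) operator of
a planar domain approach their accumulation points.

The elastic NP operator $\BK$ is the boundary double layer potential of the Lam\'e system
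$\mu\Delta+(\Gl+\mu)\nabla\nabla\cdot$. It is not compact, even on a circle. Ando, Ji, Kang, Kim and
Yu \cite{AJKKY} proved that if $\p\GO$ is $C^{1,\alpha}$, then $\BK$ is self-adjoint for a suitable
inner product on $H^{1/2}(\p\GO)^2$ and $\BK^2-k_0^2I$ is compact, where
\[
k_0=\frac{\mu}{2(\Gl+2\mu)} .
\]
The eigenvalues therefore form two sequences $\Gl_j^\pm\to\pm k_0$. For simply connected $\GO$,
Ando, Kang and Miyanishi \cite{AKM} proved that
\begin{equation}\label{old1}
\Gl_j^\pm=\pm k_0+o(j^{d})\quad\text{for all } d>-(k+\alpha)+3/2
\end{equation}
if $\p\GO$ is $C^{k,\alpha}$ with $k+\alpha>2$, and that
\begin{equation}\label{old2}
\Gl_j^\pm=\pm k_0+o(e^{-\Ge j})\quad\text{for all }\Ge<\Ge_q/8
\end{equation}
if $\p\GO$ is real analytic. Here $\Ge_q$ is the modified maximal Grauert radius of the
parametrization by a Riemann mapping (see Section \ref{sec:exp}). To our knowledge these estimates
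have not been improved. Three questions about planar domains are left open in \cite{AKM}: the optimal
polynomial rate, the optimal exponential rate, and the reason why the rates at $k_0$ and $-k_0$ may
differ, as they do on ellipses.

More is known about the electro-static NP operator $\Kcal$. After the work in \cite{MS,JL},
Fukushima, Kang and Miyanishi \cite{FKM} proved that its eigenvalues on a $C^{k,\alpha}$ curve satisfy
$\Gl_j(\Kcal)=o(j^{-\gamma+\delta})$ for all $\delta>0$, where $\gamma=k+\alpha-1$. They asked whether
$\gamma$ is optimal and whether $\Gl_j(\Kcal)=O(j^{-\gamma})$. The Grunsky operator, whose singular
values are twice the positive eigenvalues of $\Kcal$, belongs to the Schatten class $S_p$, $p\ge1$,
exactly when the Riemann mapping satisfies a Besov condition; this is a theorem of Jones \cite{Jones}.
On analytic curves, $\Gl_{2n}(\Kcal)=O(e^{-\Ge n})$ for all $\Ge$ less than the modified maximal Grauert
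radius $\Ge_{\p\GO}=\sup_q\Ge_q$ of the curve \cite{AKM-JIE}.

We address all three questions of \cite{AKM}. On $C^{k,\alpha}$ curves, in the whole range
$k+\alpha>1$, we replace \eqref{old1} by
\[
\Gl_j^\pm=\pm k_0+O(j^{-\gamma}),\qquad
\limsup_{j\to\infty}j^\gamma|\Gl_j^\pm\mp k_0|
=\frac{\Gl+\mu}{\Gl+2\mu}\limsup_{j\to\infty}j^\gamma|\Gl_j(\Kcal)|,
\]
and show that $\gamma$ is optimal (Theorem \ref{thm:smooth}). This also answers the questions of
\cite{FKM} for simply connected planar domains. For every $0<p<\infty$ we characterize the curves on
which $\Gl_j^+-k_0$, or $\Gl_j^-+k_0$, is $p$-summable (Theorem \ref{thm:besov}). On analytic curves we
replace $\Ge_q/8$ in \eqref{old2} by $\Ge_{\p\GO}/2$, which is optimal. In fact, we obtain a separate
exponent for each of the two sequences (Theorem \ref{thm:analytic}). Both exponents are exact on
ellipses. They are also exact on certain inverted ellipses, where the faster convergence takes place
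at $k_0$ instead of $-k_0$ (Proposition \ref{prop:ellipse}).

The main ingredient is an exact formula for $\BK$ in terms of $\Kcal$ and the Friedrichs operators
\cite{Fr,PS} of the two sides of the curve. It shows that the eigenvalues near $k_0$ are governed by
the interior Friedrichs operator, and those near $-k_0$ by the exterior one, while $\Kcal$ enters only
quadratically (Theorem \ref{thm:reduction}). Several classical ideas are used as well: the complex
form of plane elasticity \cite{Mus}, pseudoanalytic extension \cite{Dyn}, Luecking's treatment of
Bergman space embeddings \cite{Lue}, the description of the Friedrichs operator as a Hankel operator
\cite{LR}, the Schatten class criterion of Peller and Semmes \cite{Pel,Sem}, and the estimate of
$n$-widths by Green functions \cite{Wid,FM}.

Section \ref{sec:pre} contains the formula for $\BK$ and the reduction to compact operators. Smooth
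boundaries are treated in Section \ref{sec:poly} and analytic ones in Section \ref{sec:exp}. The
Conclusion records what remains open.

\section{Preliminaries}\label{sec:pre}

Throughout, $\GO\subset\Cbb$ is a bounded simply connected domain whose boundary is $C^{1,\beta}$ for some
$\beta>0$ and is oriented counterclockwise. We assume $\mu>0$ and $\Gl+\mu>0$. Put $\GO^+=\GO$,
$\GO^-=\Cbb\setminus\ol\GO$, and
\[
\Gk=\frac{\Gl+3\mu}{\Gl+\mu}>1,\qquad\text{so that}\qquad
k_0=\frac{\Gk-1}{2(\Gk+1)},\qquad \frac{2}{\Gk+1}=\frac{\Gl+\mu}{\Gl+2\mu}.
\]
We denote by $\Gl_j^+$ the positive and by $\Gl_j^-$ the negative eigenvalues of $\BK$ other than
$\pm k_0$. They are repeated according to multiplicity and ordered so that $|\Gl_j^\pm\mp k_0|$ is
non-increasing. A finite list is completed by $\pm k_0$. Likewise, $\Gl_j(\Kcal)$ are the eigenvalues of
$\Kcal$ other than $1/2$, ordered by decreasing modulus.

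Some of our operators are antilinear. We therefore regard \emph{all} operators as real-linear, and use
the real part of the inner product. In particular, each singular value $s_j(B)$ of a complex-linear
or antilinear operator $B$ is listed twice. We write $n(s,B)$ for the number of singular values of $B$
greater than $s$, and, for self-adjoint $B$, $n_>(s,B)$ for the number of eigenvalues greater than $s$.
The min-max principle and the Weyl--Ky Fan inequalities for sums and products \cite{Si} are used
freely. The notation $a_j\asymp b_j$ means that $C^{-1}b_j\le a_j\le Cb_j$ for all large $j$.

\subsection{The elastic NP operator in complex form}

Let $\mathbf\Gamma$ be the Kelvin matrix and $\p_\nu$ the traction. The operator $\BK$ is the principal
value integral operator with kernel $(\p_{\nu_y}\mathbf\Gamma(x-y))^\top$.\footnote{The transpose is not
displayed in \cite{AKM}. It is implicit there, since $\BK$ is the adjoint of the operator $\BK^*$ with
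kernel $\p_{\nu_x}\mathbf\Gamma(x-y)$.} With $d=x-y$ and the outward normal $n_y$, this kernel is
\cite{AJKKY}
\begin{equation}\label{kernel}
\frac{k_0}{\pi}\,\frac{d\,n_y^\top-n_y\,d^\top}{|d|^2}
+K_0(x,y)\Big(\frac{\mu}{\Gl+2\mu}I+\frac{2(\Gl+\mu)}{\Gl+2\mu}\,\frac{d\,d^\top}{|d|^2}\Big),
\end{equation}
where $K_0(x,y)=(y-x)\cdot n_y/(2\pi|x-y|^2)$ is the kernel of $\Kcal$.

Write $z,\zeta$ for $x,y$ and regard vector fields as complex functions. Let
\[
P_\pm f(z)=\frac12f(z)\pm\frac1{2\pi i}\,\mathrm{p.v.}\oint\frac{f(\zeta)\,d\zeta}{\zeta-z},
\qquad \ol P_\pm f=\ol{P_\pm\bar f}.
\]
The real part of $d\zeta/(\pi i(\zeta-z))$ is $2K_0\,d\sigma$, and its imaginary part, multiplied by $ik_0$,
acts as the first term of \eqref{kernel}. The matrix $dd^\top/|d|^2$ acts as
$f\mapsto\frac12(f+(d/\bar d)\bar f)$. Hence $2\Kcal=P_++\ol P_+-I$ and
\begin{equation}\label{Kcomplex}
\BK=k_0(P_+-P_-)+\frac{2\Kcal+A}{\Gk+1},\qquad
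Af(z)=2\int_{\p\GO}K_0(z,\zeta)\frac{\zeta-z}{\bar\zeta-\bar z}\,\ol{f(\zeta)}\,d\sigma(\zeta).
\end{equation}

Both $\BK$ and $\Kcal$ act on constants as multiplication by $1/2$. We work on
$\Hcal=H^{1/2}(\p\GO;\Cbb)/\Cbb$, which affects only that eigenvalue. As is well known,
$\Hcal=\Hcal_+\oplus\Hcal_-$, where $\Hcal_\pm=P_\pm\Hcal$ consists of the traces of holomorphic functions
$h$ on $\GO^\pm$ with $h'$ in the Bergman space $A^2(\GO^\pm)$. Rational functions with poles off $\p\GO$
are dense. We use the inner product
\[
(f,g)=\sum_\pm\int_{\GO^\pm}(P_\pm f)'\,\ol{(P_\pm g)'}\,dA ,
\]
for which $P_\pm$ are orthogonal projections, and also the bounded Hermitian form
\[
[f,g]=\frac1{2i}\oint\bar g\,df=(Ef,g).
\]
By Stokes' theorem, $[f,g]=\pm(f,g)$ on $\Hcal_\pm$. So the self-adjoint operator $E$ has the form
\[
E=\begin{bmatrix}I&\tau_-\\ \tau_+&-I\end{bmatrix},\qquad
\tau_\pm:\Hcal_\pm\to\Hcal_\mp,\qquad \tau_+^*=\tau_- .
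\]
The \emph{Friedrichs operators} are the antilinear operators $F_\pm$ on $\Hcal_\pm$ defined by
\begin{equation}\label{Fdef}
(g,F_\pm f)=\int_{\GO^\pm}f'g'\,dA=\pm\frac1{2i}\oint\bar z f'g'\,dz ,
\end{equation}
the last expression being valid for rational $f,g\in\Hcal_\pm$. Put $F=F_+\oplus F_-$. As real-linear
operators, $F_\pm$ are self-adjoint contractions. Their spectra are symmetric about $0$, because
$F(if)=-iFf$. The operators $F_\pm$ and $\tau_\pm$ are compact. This is classical, and is also a
consequence of Lemmas \ref{lem:M} and \ref{lem:dom}, whose proofs use only the above definitions.

\begin{prop}\label{prop:formula}
The operator $E$ is invertible, and $D:=E^{-1}$ equals $P_+-\ol P_+$. Moreover,
\begin{equation}\label{formula}
(\Gk+1)\big(\BK+\tfrac12I\big)=(\Gk+1)P_+-D(I+F),
\end{equation}
and
\begin{equation}\label{tauK}
s_j(\tau_\pm)=\frac{2|\Gl_j(\Kcal)|}{\sqrt{1-4\Gl_j(\Kcal)^2}} .
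\end{equation}
\end{prop}

\begin{proof}
By Cauchy's theorem, $\oint g\,df=0$ if $f$ and $g$ both lie in $\Hcal_+$ or both in $\Hcal_-$. It follows
that $[f,P_\pm g]=[\ol P_\mp f,g]$. Thus
\[
(f,g)=[P_+f,P_+g]-[P_-f,P_-g]=[(\ol P_-P_+-\ol P_+P_-)f,g]=[(P_+-\ol P_+)f,g].
\]
So $E(P_+-\ol P_+)=I$. Being self-adjoint and onto, $E$ is invertible. In particular,
$2\Kcal=P_+-P_--D$ is self-adjoint. Since $P_+$ and $\ol P_+$ are idempotent, $D^2+4\Kcal^2=I$. Therefore
$\tau_+^*\tau_+\oplus\tau_-^*\tau_-=E^2-I=4\Kcal^2(I-4\Kcal^2)^{-1}$, which gives \eqref{tauK}.

Let $f,g$ be rational. We have $d_\zeta\arg(\zeta-z)=2\pi K_0\,d\sigma$, and $K_0(z,\cdot)$ is integrable.
So we may integrate by parts:
\[
\ol{Af(z)}=-\frac1{2\pi i}\oint f\,d_\zeta\frac{\bar\zeta-\bar z}{\zeta-z}
=\frac1{2\pi i}\oint\frac{\bar\zeta-\bar z}{\zeta-z}f'(\zeta)\,d\zeta
=P_+(\bar zf')-\bar z(P_+f)' .
\]
Using Cauchy's theorem again, we get
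\begin{align*}
[g,Af]&=\frac1{2i}\oint\bar z\big(f'(P_-g)'-(P_+f)'g'\big)dz\\
&=\frac1{2i}\oint\bar z\big((P_-f)'(P_-g)'-(P_+f)'(P_+g)'\big)dz=-(g,Ff).
\end{align*}
Hence $A=-DF$. Substituting this and $2\Kcal=P_+-P_--D$ into \eqref{Kcomplex} gives \eqref{formula}.
\end{proof}

\subsection{Reduction to compact operators}

For $s>0$ let $N^\pm(s)$ be the number of $j$ such that $(\Gk+1)|\Gl_j^\pm\mp k_0|>s$. Write
$N^\pm=N^\pm_{\rm out}+N^\pm_{\rm in}$ according as $|\Gl_j^\pm|>k_0$ or $|\Gl_j^\pm|<k_0$.

\begin{thm}\label{thm:reduction}
There are bounded positive definite operators $R_\pm$ on $\Hcal_\pm$, with
$R_\pm-\frac{\Gk}{\Gk-1}I$ compact, such that the operators
\begin{equation}\label{Bdef}
B_\pm=-F_\pm+\tau_\pm^*R_\mp\tau_\pm
\end{equation}
have the following property. For each $0<\eta<1$ there is $C$ such that
\begin{equation}\label{count}
n_>((1+\eta)s,B_\pm)-C\le N^\pm_{\rm out}(s)\le n_>((1-\eta)s,B_\pm)+C
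\end{equation}
for all $s>0$, and the same holds for $N^\pm_{\rm in}$ with $-B_\pm$ in place of $B_\pm$. Consequently, for
each $\eta$ there is $j_0$ such that
\begin{equation}\label{BtoK}
(1-\eta)s_{j+j_0}(B_\pm)\le(\Gk+1)|\Gl_j^\pm\mp k_0|\le(1+\eta)s_{j-j_0}(B_\pm),\qquad j>j_0 .
\end{equation}
\end{thm}

\begin{proof}
Let $L$ be the operator in \eqref{formula}. The points $k_0$ and $-k_0$ for $\BK$ correspond to $\Gk$ and
$1$ for $L$. Put $V=(I+F)^{1/2}$ and $\tilde L=(\Gk+1)P_+-VDV$. Then $\tilde L$ is self-adjoint, and both
$L$ and $\tilde L$ are compact perturbations of $\Gk P_++P_-$. If $\ell\ne0,\Gk+1$, then
$Z=(\Gk+1)P_+-\ell$ is invertible and commutes with $V$, and
\[
L-\ell=Z\big(I-(Z^{-1}DV)V\big),\qquad \tilde L-\ell=Z\big(I-V(Z^{-1}DV)\big).
\]
Since $\dim\ker(I-XY)=\dim\ker(I-YX)$, the number $\ell$ has the same multiplicity for $L$ and for
$\tilde L$.

Let $\delta=\min(1,\Gk-1)/4$, and let $\hat F$ be obtained from $F$ by replacing the eigenvalues outside
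$[-\delta,\delta]$ by $0$. Replacing $F$ by $\hat F$ changes $\tilde L$ by an operator of finite rank, and
so changes all our counting functions by bounded amounts. After this replacement, by the argument just
given, the multiplicity of $\ell$ is the dimension of the kernel of $Z-D(I+\hat F)$, or equivalently of
$E-(I+\hat F)Z^{-1}$. For $\ell=\Gk+s$ with $|s|\le\delta$, the latter operator is
\begin{equation}\label{pencil}
\begin{bmatrix}
-(1-s)^{-1}(s+\hat F_+)&\tau_+^*\\
\tau_+&-(\Gk+s)^{-1}(\Gk-1+s-\hat F_-)
\end{bmatrix}.
\end{equation}
The lower right entry is invertible. Eliminating the second component, we find that the multiplicity
of $\Gk+s$ is $\dim\ker(B(s)-s)$, where
\[
B(s)=-\hat F_++\tau_+^*R(s)\tau_+,\qquad R(s)=(1-s)(\Gk+s)(\Gk-1+s-\hat F_-)^{-1}.
\]
For $|x|\le\delta$, the function
\[
\frac{(1-s)(\Gk+s)}{\Gk-1+s-x}=(1-s)\Big(1+\frac{1+x}{\Gk-1+s-x}\Big)
\]
is positive and decreasing in $s$. So the compact self-adjoint operator $B(s)$ is norm continuous and
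non-increasing in $s$. The same is then true of its ordered positive eigenvalues $b_i(s)$, completed by
zeros, and each function $b_i(s)-s$ is strictly decreasing. Counting the zeros of these functions, we
see that for $0<s<\delta$ the number of eigenvalues in $(\Gk+s,\Gk+\delta]$ is
$n_>(s,B(s))-n_>(\delta,B(\delta))$. The same argument applied to $-B(-s)$ shows that the number of
eigenvalues in $[\Gk-\delta,\Gk-s)$ is $n_>(s,-B(-s))-n_>(\delta,-B(-\delta))$.

Set $R_-=R(0)$. Then $B(0)-B_+$ has finite rank. Moreover,
$\pm(B(s)-B(0))\le C|s|\tau_+^*\tau_+$, and $C\tau_+^*\tau_+$ is at most $\eta I$ plus an operator of finite
rank. This proves \eqref{count} and its counterpart for $N^+_{\rm in}$.

For $\ell=1-s$, the operator $(I+\hat F)Z^{-1}-E$ is \eqref{pencil} with the roles of $\Hcal_+$ and
$\Hcal_-$ interchanged and with $-\tau_-$ in place of $\tau_+$. So the same proof works at $-k_0$.
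Adding the estimates for $N^\pm_{\rm out}$ and $N^\pm_{\rm in}$ gives \eqref{BtoK}.
\end{proof}

\begin{cor}\label{cor:count}
There are constants $c,C>0$ such that, for all $s>0$,
\begin{align}
N^\pm(s)&\le n(s/4,F_\pm)+n(c\sqrt s,\tau_\pm)+C,\label{upper}\\
N^\pm_{\rm in}(s)&\le\tfrac12n(s/2,F_\pm)+C,\label{inner}\\
N^\pm_{\rm out}(s)&\ge\tfrac12\max\{n(2s,F_\pm),\,n(C\sqrt s,\tau_\pm)\}-C.\label{lower}
\end{align}
\end{cor}

\begin{proof}
The first estimate follows from \eqref{Bdef} and Ky Fan's inequality. The second, and the first half of
the third, hold because $B_\pm\ge-F_\pm$ and the spectrum of $F_\pm$ is symmetric. Finally,
$B_\pm\ge B':=-F_\pm+c\tau_\pm^*\tau_\pm$ for some $c>0$, and multiplication by $i$ conjugates $B'$ to
$F_\pm+c\tau_\pm^*\tau_\pm$. Adding these two operators, we get
$n_>(2s,2c\tau_\pm^*\tau_\pm)\le2n_>(s,B')$, which proves the remaining half.
\end{proof}

\section{Polynomial convergence on smooth boundaries}\label{sec:poly}

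This section is devoted to the following two theorems.

\begin{thm}\label{thm:smooth}
Let $\p\GO$ be $C^{k,\alpha}$, where $k\ge1$, $0\le\alpha\le1$ and $\gamma:=k+\alpha-1>0$.
\begin{itemize}
\item[\rm(i)] We have $\Gl_j^\pm=\pm k_0+O(j^{-\gamma})$ and $\Gl_j(\Kcal)=O(j^{-\gamma})$.
\item[\rm(ii)] For each of the two signs,
\[
\limsup_{j\to\infty}j^\gamma|\Gl_j^\pm\mp k_0|
=\frac{\Gl+\mu}{\Gl+2\mu}\limsup_{j\to\infty}j^\gamma|\Gl_j(\Kcal)| ,
\]
and the same holds with $\liminf$ on both sides.
\item[\rm(iii)] For all $k\ge1$ and $0<\alpha<1$ there is a $C^{k,\alpha}$ domain on which
\[
|\Gl_j^+-k_0|\asymp|\Gl_j^-+k_0|\asymp|\Gl_j(\Kcal)|\asymp j^{-\gamma}.
\]
\end{itemize}
\end{thm}

Applying (iii) with slightly larger smoothness shows that the exponent $\gamma$ is optimal for
$\alpha=0,1$ as well.

Let $q=\sum_{l\ge0}q_l$ be the usual smooth Littlewood--Paley decomposition of a $2\pi$-periodic function,
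so that $q_l$ is a trigonometric polynomial of degree at most $2^{l+1}$. The Besov space
$\Bcal_p=B^{1+1/p}_{p,p}$ is defined by the condition $\sum_l2^{l(p+1)}\|q_l\|_{L^p}^p<\infty$. Let $\Phi$ be
a Riemann mapping from the unit disk $\Dbb$ onto $\GO$.

\begin{thm}\label{thm:besov}
For $0<p<\infty$ the following conditions are equivalent:
\begin{align*}
&{\rm(a)}\ \sum_j|\Gl_j^+-k_0|^p<\infty; &&{\rm(b)}\ \sum_j|\Gl_j^-+k_0|^p<\infty;\\
&{\rm(c)}\ \sum_j|\Gl_j(\Kcal)|^p<\infty; &&{\rm(d)}\ \Phi(e^{it})\in\Bcal_p .
\end{align*}
\end{thm}

For $p\ge1$, the equivalence of (c) and (d) is essentially the theorem of Jones \cite{Jones}.

In this section we identify $\Hcal_\pm$ with $A^2(\GO^\pm)$ by $h\mapsto h'$, and write $\Pi_\pm$ for the
orthogonal projection of $L^2(\GO^\pm)$ onto $A^2(\GO^\pm)$.

\subsection{An almost anti-conformal reflection}

Let $q$ be a regular $2\pi$-periodic parametrization of $\p\GO$, of either orientation, which is
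$C^{1,\beta}$ for some $\beta>0$. Take a smooth even function $0\le\theta\le1$ which equals $1$ on $[-1,1]$
and $0$ outside $[-2,2]$. For $t=x+iy$ set
\[
\tilde q(t)=\sum_l\theta(2^ly)q_l(t),\qquad\text{so that}\qquad
\db\tilde q(t)=\frac i2\sum_l2^l\theta'(2^ly)q_l(t).
\]
Since $\sum_l2^l\|q_l\|_\infty<\infty$, Bernstein's inequality shows that $\tilde q$ is $C^1$. On the real
line, $\tilde q=q$ and $\db\tilde q=0$. Hence, for small $y_0$, $\tilde q$ is a diffeomorphism from
$\{|y|\le3y_0\}/2\pi\mathbb Z$ onto a neighborhood of $\p\GO$. On this neighborhood define
\[
r(\tilde q(t))=\tilde q(\bar t),\qquad \chi(\tilde q(t))=\theta(y/y_0),
\]
and extend $\chi$ by zero. The map $r$ is a $C^1$ involution which fixes $\p\GO$ and interchanges its two
sides. Its Jacobian is $-1$ on $\p\GO$, and the chain rule gives
\begin{equation}\label{dr}
|\p r(\tilde q(t))|\le C\big(|\db\tilde q(t)|+|\db\tilde q(\bar t)|\big).
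\end{equation}
Let $\Sigma=\tilde q(\{y_0\le|y|\le2y_0\})$. Define $m=|\p r|+|\p r|\circ r+1_\Sigma$ on
$\tilde q(\{|y|\le2y_0\})$, and $m=0$ elsewhere.

Cover the part of this set lying in $\GO^\pm$ by Whitney disks $\Delta_i$. That is, the radius $d_i$ of
$\Delta_i$ is comparable to its distance from $\p\GO$, and the concentric disks $4\Delta_i$ lie in $\GO^\pm$
and have bounded overlap. There are $O(2^l)$ disks with $2^{-l-1}<d_i\le2^{-l}$. Put
$m_i=\sup_{\Delta_i}m$ and
\[
M_\pm:A^2(\GO^\pm)\to\bigoplus_iL^2(2\Delta_i),\qquad M_\pm\phi=(m_i\phi|_{2\Delta_i})_i .
\]

\begin{lem}\label{lem:M}
If $q\in C^{k,\alpha}$, then $s_j(M_\pm)=O(j^{-\gamma})$. If $q\in\Bcal_p$, then $M_\pm\in S_p$.
\end{lem}

\begin{proof}
Let $c_{in}$, $n\ge0$, be the coefficients of $\phi$ in the orthonormal basis of $A^2(4\Delta_i)$ formed by
the monomials about the center. Then
\[
\sum_{i,n}|c_{in}|^2\le C\|\phi\|^2,\qquad \|M_\pm\phi\|^2=\sum_{i,n}4^{-n-1}m_i^2|c_{in}|^2 .
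\]
So the singular values of $M_\pm$ are at most $C$ times the decreasing rearrangement of the numbers
$2^{-n}m_i$, each taken twice.

If $q\in C^{k,\alpha}$, then $\|q_l\|_\infty\le C2^{-l(\gamma+1)}$, and \eqref{dr} gives $m_i\le Cd_i^\gamma$.
The number of pairs $(i,n)$ with $2^{-n}m_i>s$ is then at most
$C\sum_n(2^ns)^{-1/\gamma}\le C's^{-1/\gamma}$.

In general, \eqref{dr} shows that, with finitely many exceptions, $m_i$ is at most a constant times the
sum of $2^l\sup|q_l|$ over the boundedly many $l$ with $2^{-l}$ comparable to $d_i$. Here the supremum is
taken over a disk of radius $C2^{-l}$ centered on the real line, and for each $l$ these disks have bounded
overlap. Now $|q_l|^p$ is subharmonic, and $\|q_l(\cdot+iy)\|_{L^p}\le e^{2^{l+1}|y|}\|q_l\|_{L^p}$. So the
sum of $\sup|q_l|^p$ over these disks is at most $C2^l\|q_l\|_{L^p}^p$. Hence
$\sum_im_i^p\le C+C\sum_l2^{l(p+1)}\|q_l\|^p_{L^p}$, and the second assertion follows.
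\end{proof}

We say that an operator $Q$ defined on $A^2(\GO^\pm)$ is \emph{dominated} if
$\|Q\phi\|\le C\|M_\pm\phi\|$ for all $\phi$. In that case $s_j(Q)\le Cs_j(M_\pm)$. For example,
multiplication by $m$ is dominated.

\begin{lem}\label{lem:dom}
The operators $F_\pm$ and $\tau_\pm$ are dominated. Moreover, there are Fredholm operators
$U_\pm:\Hcal_\pm\to\Hcal_\mp$, with $U_\pm^*U_\pm-I$ compact, such that
\begin{equation}\label{compare}
\tau_\pm=\mp F_\mp U_\pm+Q_1^*Q_2+Q_3 ,
\end{equation}
where $Q_1$ and $Q_2$ are dominated and the singular values of $Q_3$ decay exponentially.
\end{lem}

\begin{proof}
Let $\nu=\db(\chi\bar r)$, so that $|\nu|\le Cm$. Since $\chi\bar r=\bar z$ on $\p\GO$, Stokes' theorem turns
the right side of \eqref{Fdef} into $\int_{\GO^\pm}\nu f'g'\,dA$. Thus
\begin{equation}\label{Fnu}
F_\pm\phi=\Pi_\pm\ol{\nu\phi},
\end{equation}
and $F_\pm$ is dominated.

Define $W\phi=\chi\,\ol{\phi\circ r}$. It maps $L^2(\GO^\pm)$ boundedly into $L^2(\GO^\mp)$. Let
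$h\in\Hcal_\pm$ be normalized to have mean zero on the ring $\Sigma\cap\GO^\pm$, and let $\phi=h'$. The
function $Wh$ equals $\bar h$ on $\p\GO$. So for $g\in\Hcal_\mp$,
\[
(g,\tau_\pm h)=\frac1{2i}\oint\bar h\,dg=\mp\int_{\GO^\mp}\db(Wh)\,g'\,dA .
\]
Here $\db(Wh)=\chi\,\ol{\phi(r)\,\p r}+\db\chi\,\ol{h(r)}$, which coincides with $\nu W\phi$ outside $\Sigma$.
By Poincar\'e's inequality on the ring,
\begin{equation}\label{taunu}
\tau_\pm\phi=\mp\Pi_\mp\ol{\nu W\phi}+Q_3\phi,\qquad
\|Q_3\phi\|\le C\|\phi\|_{L^2(\Sigma\cap\GO^\pm)} .
\end{equation}
Since $m\circ r=m$, it follows that $\tau_\pm$ is dominated. Only finitely many disks $\Delta_i$ meet
$\Sigma$, so the first paragraph of the proof of Lemma \ref{lem:M} shows that $s_j(Q_3)$ decays
exponentially.

Let $Q_1\psi=\ol{\nu\psi}$ for $\psi\in A^2(\GO^\mp)$. This operator is dominated, and
$Q_1^*v=\Pi_\mp\ol{\nu v}$. On $A^2(\GO^\pm)$ set $U_\pm=\Pi_\mp W$ and $Q_2=\mp(I-\Pi_\mp)W$. Then
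\eqref{compare} follows from \eqref{Fnu} and \eqref{taunu}.

To see that $Q_2$ is dominated, recall that the functions $\p\varphi$, $\varphi\in C_c^\infty(\GO^\mp)$, are
dense in the orthogonal complement of $A^2(\GO^\mp)$, and that $\|\nabla\varphi\|=2\|\p\varphi\|$. Let $d$ be the
distance to $\p\GO$. Hardy's inequality on the support of $\chi$ gives
\[
\Big|\int W\phi\;\ol{\p\varphi}\,dA\Big|=\Big|\int\db(W\phi)\,\bar\varphi\,dA\Big|
\le C\|d\,\db(W\phi)\|\,\|\p\varphi\| .
\]
Hence, by the Cauchy estimates,
\[
\|Q_2\phi\|^2\le C\|d\,\db(W\phi)\|^2
\le C\sum_im_i^2\int_{\Delta_i}\big(d_i^2|\phi'|^2+|\phi|^2\big)dA\le C\|M_\pm\phi\|^2 .
\]

In particular, $Q_2$ is compact. Multiplication by a bounded function which tends to $0$ at $\p\GO$ is
compact from $A^2(\GO^\pm)$ into $L^2(\GO^\pm)$. Since $W^2\phi=\chi^2\phi$, we conclude that
$U_\mp U_\pm-I$ is compact, so that $U_\pm$ is Fredholm. Since
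$\|W\phi\|^2=\int\chi^2|\operatorname{Jac}r|\,|\phi|^2dA$, the operator $U_\pm^*U_\pm-I$ is compact too.
\end{proof}

\subsection{Hankel matrices and Schatten classes}

Write $\Phi(w)=\sum_{n\ge0}b_nw^n$, and let $\Psi(w)=\sum_{n\ge-1}c_nw^n$ map $\Dbb$ conformally onto
$\GO^-\cup\{\infty\}$. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom}, $\Phi'$ and $w^2\Psi'$ are
H\"older continuous and zero-free on $\ol\Dbb$. Consider the matrices, indexed by $i,n\ge0$,
\[
H_+=\big(\sqrt{(i+1)(n+1)}\;b_{i+n+1}\big),\qquad H_-=\big(\sqrt{(i+1)(n+1)}\;c_{i+n+3}\big).
\]

\begin{lem}\label{lem:hankel}
We have $C^{-1}s_j(H_\pm)\le s_j(F_\pm)\le Cs_j(H_\pm)$ for all $j$.
\end{lem}

\begin{proof}
The map $\phi\mapsto(\phi\circ\Phi)\Phi'$ is unitary from $A^2(\GO)$ onto $A^2(\Dbb)$. It carries the bilinear
form \eqref{Fdef} to $\int_\Dbb(u/\Phi')\,v\,\ol{\Phi'}\,dA$. Division by $\Phi'$ is an isomorphism of
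$A^2(\Dbb)$, and the form $\int_\Dbb uv\,\ol{\Phi'}\,dA$ has the matrix $\ol{H_+}$ in the orthonormal basis
$\sqrt{(n+1)/\pi}\,w^n$. For the exterior, divide by $w^2\Psi'$ instead. The form
$\int_\Dbb uv\,w^2\,\ol{\Psi'}\,dA$ has the matrix $\ol{H_-}$.
\end{proof}

We use the following case of the theorem of Peller and Semmes (\cite{Sem}, \cite[Chapter 6, \S8]{Pel}):
\emph{for $0<p<\infty$, the matrix $(\sqrt{(i+1)(n+1)}\,a_{i+n})$ belongs to $S_p$ if and only if
$\sum_na_ne^{int}\in\Bcal_p$.} Together with Lemma \ref{lem:hankel} it gives
\begin{equation}\label{peller}
F_+\in S_p\iff\Phi(e^{it})\in\Bcal_p,\qquad F_-\in S_p\iff\Psi(e^{it})\in\Bcal_p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Take a $C^{k,\alpha}$ parametrization $q$. By Lemmas \ref{lem:M} and \ref{lem:dom}, the singular values of
$F_\pm$ and $\tau_\pm$ are $O(j^{-\gamma})$, and hence so are those of $B_\pm$. Now (i) follows from
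\eqref{tauK} and \eqref{BtoK}.

By Ky Fan's inequality, the upper and lower limits of $j^\gamma s_j(Q)$ do not change when an operator with
singular values $o(j^{-\gamma})$ is added to $Q$. The singular values of $B_\pm+F_\pm$ and of
$Q_1^*Q_2+Q_3$ are $O(j^{-2\gamma})$. By the polar decomposition, $U_\mp$ is the sum of a Fredholm partial
isometry and a compact operator, and the product of $F_\pm$ with a compact operator has singular values
$o(j^{-\gamma})$. In view of \eqref{compare}, the two limits are therefore the same for $B_\pm$, $F_\pm$,
$F_\pm U_\mp$ and $\tau_\mp$. So (ii) follows from \eqref{tauK} and \eqref{BtoK}, on letting $\eta\to0$.

For (iii), take
\[
\Phi(w)=w+c\sum_{l\ge2}2^{-l(\gamma+1)}w^{2^l+1}.
\]
If $c>0$ is small, then $|\Phi'-1|<1/2$ on $\ol\Dbb$, so $\Phi$ is univalent there. Since $\gamma$ is not an
integer, this lacunary series is $C^{k,\alpha}$. For $N=2^l$, the block of $H_+$ with $N/4<i,n<3N/4$ is an
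antidiagonal matrix of size $N/2-1$ whose antidiagonal entries are at least $cN^{-\gamma}/4$. By
Lemma \ref{lem:hankel}, $\liminf j^\gamma s_j(F_+)>0$. The preceding paragraph and (i) now give (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:besov}]
Suppose that $\Phi(e^{it})$ or $\Psi(e^{it})$ belongs to $\Bcal_p$, and use it as the parametrization $q$.
Then $F_\pm$ and $\tau_\pm$ belong to $S_p$ by Lemmas \ref{lem:M} and \ref{lem:dom}. So (a)--(d) all hold,
by \eqref{BtoK}, \eqref{tauK} and \eqref{peller}.

By \eqref{lower}, (a) implies $F_+\in S_p$ and (b) implies $F_-\in S_p$. By \eqref{peller}, we are in the
above situation in either case.

Finally, suppose that (c) holds, so that $\tau_-\in S_p$, and take $q(t)=\Phi(e^{it})$. Since
$q\in C^{1,\beta}$ for some $\beta>0$, we have $q\in\Bcal_{p_1}$ for some finite $p_1$. Then
$Q_1^*Q_2+Q_3\in S_{p_1/2}$ in \eqref{compare}, so $F_+U_-\in S_{p_2}$ with $p_2=\max(p,p_1/2)$. Since $U_-$ is
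Fredholm, $F_+\in S_{p_2}$, and $q\in\Bcal_{p_2}$ by \eqref{peller}. After finitely many repetitions we
obtain (d).
\end{proof}

\section{Exponential convergence on analytic boundaries}\label{sec:exp}

Suppose now that $\p\GO$ is real analytic. In this section $\infty$ is regarded as a point of $\GO^-$.
For a regular analytic $2\pi$-periodic parametrization $q$, the modified maximal Grauert radius $\Ge_q$ is
the supremum of those $\Ge$ for which $q$ is holomorphic in $|\Im t|<\Ge$ and maps no non-real point of
this strip to $\p\GO$. The supremum of $\Ge_q$ over all $q$ is denoted by $\Ge_{\p\GO}$ \cite{AKM-JIE}.
To distinguish the two sides of the curve, we need a refinement of this notion.

\subsection{Collars and their moduli}

Let $X$ be a compact connected bordered Riemann surface whose border consists of a circle $\p_0X$ and a
nonempty union $\p_1X$ of other circles. Let $z$ and $w$ be functions on $X$ which are meromorphic up to
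and including the border. We call $(X,z,w)$ a \emph{collar on the side $\pm$} if
\begin{itemize}
\item $z$ maps $\p_0X$ diffeomorphically onto $\p\GO$, and $w=\bar z$ on $\p_0X$;
\item $z(X\setminus\p_0X)\subset\GO^\pm$.
\end{itemize}
Thus $w$ is a continuation of the Schwarz function of $\p\GO$ to a surface spread over $\GO^\pm$. The collar
is \emph{reflecting} if, in addition, $\bar w(X\setminus\p_0X)\subset\GO^\mp$. Its \emph{modulus} is
\[
\Ge(X)=2\pi\Big/\int_X|\nabla u|^2 ,
\]
where $u$ is harmonic on $X$, $u=0$ on $\p_0X$, and $u=1$ on $\p_1X$.

Let $\Ge_\pm$ be the supremum of the moduli of collars on the side $\pm$, and let $\Ge_0$ be the supremum
of the moduli of reflecting collars. The side is irrelevant for $\Ge_0$, since we may replace $X$ by the
conjugate surface and $(z,w)$ by $(\bar w,\bar z)$. If $\Ge<\Ge_q$, then
\begin{equation}\label{strip}
X=\{0\le\pm\Im t\le\Ge\}/2\pi\mathbb Z,\qquad z=q(t),\qquad w=\ol{q(\bar t)}
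\end{equation}
is a reflecting collar of modulus $\Ge$. Therefore
\begin{equation}\label{radii}
\Ge_{\p\GO}\le\Ge_0\le\Ge_\pm\le\infty .
\end{equation}

Given a collar on the side $\pm$, glue $X$ to $\ol{\GO^\mp}$ along $\p_0X$ by means of $z$. The result is a
compact bordered Riemann surface $Y$ with border $\p_1X$. Let $H^2(Y)$ be its Hardy space, and let
$J:H^2(Y)\to\Hcal_\mp$ be the operator of restriction to $\GO^\mp$.

\begin{lem}\label{lem:width}
For every $\Ge<\Ge(X)$ we have $s_j(J)=O(e^{-\Ge j/2})$.
\end{lem}

\begin{proof}
Extend $u$ by zero to $\GO^\mp$, and put $v=\Ge(X)(1-u)$. This function is superharmonic on $Y$ and vanishes
on the border. The measure $\omega=-\Delta v/2\pi$ is supported on $\p_0X$, and it has mass one by the
definition of $\Ge(X)$. So $v=\int G(\cdot,\zeta)\,d\omega(\zeta)$, where $G$ is the Green function of $Y$.

Fix $0<\eta<1$ with $\Ge(X)(1-\eta)>\Ge$. For each $n$ choose distinct points
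$\zeta_1,\dots,\zeta_n\in\p_0X$ in such a way that the normalized counting measures converge weakly to
$\omega$. Then $n^{-1}\sum_iG(\cdot,\zeta_i)\to\Ge(X)(1-\eta)$ uniformly on the compact set $\{u=\eta\}$.

If $g\in H^2(Y)$ vanishes at these points, then $|g|\exp\sum_iG(\cdot,\zeta_i)$ is subharmonic and is
majorized by the Poisson integral of $|g|$. Hence $|g|\le Ce^{-\Ge n}\|g\|$ on $\{u=\eta\}$. By the maximum
principle the same holds on $\{u\le\eta\}$, which is a neighborhood of $\ol{\GO^\mp}$ in $Y$. The Cauchy
estimates give $\|Jg\|\le Ce^{-\Ge n}\|g\|$. This holds on a subspace of real codimension at most $2n$, so
$s_{2n+1}(J)\le Ce^{-\Ge n}$.
\end{proof}

Define a bounded antilinear operator $\Lambda:\Hcal_\mp\to\Hcal_\pm$ by
$(h,\Lambda g)=\frac1{2i}\oint g\,dh$.

\begin{lem}\label{lem:factor}
For a collar on the side $\pm$, there is a bounded operator $T_1:\Hcal_\pm\to H^2(Y)$ such that
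$F_\pm-\Lambda JT_1$ has finite rank. If the collar is reflecting, there is also a bounded operator
$T_2:\Hcal_\mp\to H^2(Y)$ such that $\tau_\pm^*=\Lambda JT_2$.
\end{lem}

\begin{proof}
By \eqref{Fdef}, the definition of $\tau_\mp=\tau_\pm^*$, and Cauchy's theorem,
\[
F_\pm f=\pm\Lambda P_\mp(\bar zf'),\qquad \tau_\pm^*g=\Lambda P_\mp\bar g
\]
for rational $f\in\Hcal_\pm$ and $g\in\Hcal_\mp$.

The function $w$ has finitely many poles, and $z$ maps them into $\GO^\pm$. Hence $w\,f'(z)$ is holomorphic on
$X$ for all rational $f$ in a closed subspace of $\Hcal_\pm$ of finite codimension, and such $f$ are dense
in that subspace. For these $f$, the function $P_\mp(\bar zf')=\bar zf'-P_\pm(\bar zf')$ continues across
$\p\GO$ to $Y$, by Morera's theorem. The continuation is given on $X$ by
\[
w\,f'(z)\mp\frac1{2\pi i}\oint\frac{\bar\zeta\,df(\zeta)}{\zeta-z}.
\]
Since $z(\p_1X)$ is a compact subset of $\GO^\pm$, this is bounded by $C\|f\|$ on $\p_1X$. Let $\pm T_1f$ be
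this continuation. Extend $T_1$ to the subspace by continuity, and by zero to its orthogonal complement.

Now let the collar be reflecting, and normalize $g$ to vanish at a fixed point of $\GO^\mp$. Then
$P_\mp\bar g=\bar g-P_\pm\bar g$ continues to $Y$ in the same way, and is given on $X$ by
$\ol{g(\bar w)}-(P_\pm\bar g)(z)$. Since $\bar w(\p_1X)$ is a compact subset of $\GO^\mp$, this is bounded by
$C\|g\|$ on $\p_1X$. This continuation defines $T_2g$.
\end{proof}

We can now prove the main result on analytic boundaries. We use the convention $1/\infty=0$.

\begin{thm}\label{thm:analytic}
If $\p\GO$ is real analytic, then
\begin{equation}\label{exp}
\Gl_j^\pm=\pm k_0+o(e^{-\Ge j})\quad\text{as }j\to\infty
\end{equation}
for every
\[
\Ge<\delta_\pm:=\max\Big\{\frac{\Ge_0}2,\ \Big(\frac2{\Ge_\pm}+\frac1{\Ge_0}\Big)^{-1}\Big\}.
\]
In particular, \eqref{exp} holds at both points for every $\Ge<\Ge_{\p\GO}/2$. If only the eigenvalues with
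$|\Gl_j^\pm|<k_0$ are enumerated, then \eqref{exp} holds for every $\Ge<\Ge_\pm$.
\end{thm}

\begin{proof}
Take a reflecting collar on the side $\pm$. By Lemma \ref{lem:factor},
\[
B_\pm=\Lambda J(-T_1+T_2R_\mp\tau_\pm)+(\text{finite rank}).
\]
So Lemma \ref{lem:width} and \eqref{BtoK} give \eqref{exp} for all $\Ge<\Ge_0/2$.

The two lemmas also show that, as $s\to0$,
\[
n(s,F_\pm)\le\Big(\frac2{\Ge_\pm}+o(1)\Big)\log\frac1s,\qquad
n(s,\tau_\pm)\le\Big(\frac2{\Ge_0}+o(1)\Big)\log\frac1s .
\]
By \eqref{upper} and \eqref{inner},
\[
N^\pm(s)\le\Big(\frac2{\Ge_\pm}+\frac1{\Ge_0}+o(1)\Big)\log\frac1s,\qquad
N^\pm_{\rm in}(s)\le\Big(\frac1{\Ge_\pm}+o(1)\Big)\log\frac1s .
\]
Together with \eqref{radii}, these estimates prove the remaining assertions.
\end{proof}

\subsection{Optimality}

If one of the two Riemann mappings is rational, then the corresponding rate is exactly the square of the
electro-static one.

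\begin{prop}\label{prop:rational}
Suppose that $\Phi$ is rational. Then only finitely many $\Gl_j^+$ are less than $k_0$, and for each
$\eta>0$ there is $j_0$ such that
\[
(1-\eta)\,c_*\,\Gl_{j+j_0}(\Kcal)^2\le|\Gl_j^+-k_0|\le(1+\eta)\,c_*\,\Gl_{j-j_0}(\Kcal)^2,\qquad j>j_0,
\]
where $c_*=\dfrac{(\Gl+\mu)(\Gl+3\mu)}{\mu(\Gl+2\mu)}$. If $\Psi$ is rational, then only finitely many
$\Gl_j^-$ are greater than $-k_0$, and $|\Gl_j^-+k_0|$ satisfies the same inequalities.
\end{prop}

\begin{proof}
By Kronecker's theorem and Lemma \ref{lem:hankel}, the corresponding operator $F_\pm$ has finite rank. So
$N^\pm_{\rm in}$ is bounded, by \eqref{inner}. Since $R_\mp-\frac\Gk{\Gk-1}I$ is compact, $B_\pm$ lies between
the operators $(1-\eta)\frac\Gk{\Gk-1}\tau_\pm^*\tau_\pm$ and $(1+\eta)\frac\Gk{\Gk-1}\tau_\pm^*\tau_\pm$, up to
terms of finite rank. Now use \eqref{BtoK}, \eqref{tauK} and $4\Gk/(\Gk^2-1)=c_*$.
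\end{proof}

For $\rho>0$ let $\Ecal$ be the interior of the ellipse $q(t)=\cos(t-i\rho/2)$, whose foci are $\pm1$. Fix
$1<z_0<\cosh(\rho/2)$, and let $\Ecal'$ be the bounded domain enclosed by the image of $\p\Ecal$ under
$z\mapsto1/(z-z_0)$. The eigenvalues on $\Ecal$ were computed in \cite{AJKKY}. The following argument treats
$\Ecal$ and $\Ecal'$ together.

\begin{prop}\label{prop:ellipse}
On $\Ecal$ we have $\Ge_{\p\Ecal}=\Ge_0=\Ge_+=\rho$, $\Ge_-=\infty$, and
\[
|\Gl_j^+-k_0|\asymp je^{-\rho j/2},\qquad|\Gl_j^-+k_0|\asymp e^{-\rho j}.
\]
On $\Ecal'$ we have $\Ge_0=\Ge_-=\rho$, $\Ge_+=\infty$, and
\[
|\Gl_j^+-k_0|\asymp e^{-\rho j},\qquad|\Gl_j^-+k_0|\asymp je^{-\rho j/2}.
\]
\end{prop}

Thus neither $\delta_+$ nor $\delta_-$ can be increased on these domains. Moreover, the factor $1/2$ in the
condition $\Ge<\Ge_{\p\GO}/2$ is optimal, and \eqref{exp} can fail for $\Ge=\Ge_{\p\GO}/2$.

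\begin{proof}
The entire function $q$ maps $0<\Im t<\rho$ into $\Ecal$ and $\Im t<0$ into its exterior. So
$\Ge_{\p\Ecal}\ge\rho$, and the collars \eqref{strip} in the lower half plane show that $\Ge_-=\infty$. The
inversion carries the collars of $\Ecal$ to those of $\Ecal'$, with the sides interchanged. It also
identifies $\Hcal_\pm(\Ecal)$ with $\Hcal_\mp(\Ecal')$ unitarily, and changes the sign of $[\cdot,\cdot]$.

Let $p_n$ be the Chebyshev polynomials, so that
$p_n(q(t))=\frac12(e^{n\rho/2}e^{int}+e^{-n\rho/2}e^{-int})$. We have $[e^{int},e^{ilt}]=\pi n\delta_{nl}$. Hence
the $p_n$, $n\ge1$, form an orthogonal basis of $\Hcal_+(\Ecal)$ with $\|p_n\|^2=\frac\pi2n\sinh n\rho$, and
the $e^{-int}$, $n\ge1$, form an orthogonal basis of $\Hcal_-(\Ecal)$. For
$h=\sum_n(x_n+iy_n)p_n/\|p_n\|$, with $x_n$ and $y_n$ real, we obtain
\begin{equation}\label{tauell}
\|\tau_+h\|^2=\sum_n\frac{x_n^2+y_n^2}{e^{2n\rho}-1}.
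\end{equation}
So $|\Gl_j(\Kcal)|\asymp e^{-\rho j/2}$ on both domains. Since $\Psi$ is rational for $\Ecal$ and $\Phi$ is
rational for $\Ecal'$, Proposition \ref{prop:rational} gives the two rates $e^{-\rho j}$.

It remains to study $B=B_+$ for $\Ecal$ and $B=B_-$ for $\Ecal'$, both of which act on $\Hcal_+(\Ecal)$. On
$\p\Ecal$ we have $\bar z=S(z):=z\cosh\rho-\sqrt{z^2-1}\,\sinh\rho$. By \eqref{Fdef}, the quadratic forms of the
corresponding Friedrichs operators are the real parts of
\[
\frac1{2i}\oint_{\p\Ecal}S(z)h'(z)^2dz\qquad\text{and}\qquad
-\frac1{2i}\oint_{\p\Ecal}\frac{(z-z_0)^2}{S(z)-z_0}h'(z)^2dz ,
\]
respectively. The values of $S$ on $\Ecal\setminus[-1,1]$, and its boundary values
$x\cosh\rho\mp i\sqrt{1-x^2}\sinh\rho$ on $[-1,1]$, lie outside $\ol\Ecal$ and so differ from $z_0$. Shrinking
the contour to $[-1,1]$, we find that both integrals have the form
\[
\int_{-1}^1h'(x)^2\,\omega(x)\sqrt{1-x^2}\,dx .
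\]
Here $\omega=\sinh\rho$ in the first case and $\omega=(x-z_0)^2|S-z_0|^{-2}\sinh\rho$ in the second. In both
cases $\omega$ is continuous and positive on $[-1,1]$.

Now $\int_{-1}^1p_n'p_l'\sqrt{1-x^2}\,dx=\frac\pi2n^2\delta_{nl}$. Put $a_n=n/\sinh n\rho$. Since
$e^{-2n\rho}=o(a_n)$, it follows from \eqref{Bdef} and \eqref{tauell} that there are $n_0$ and $c,C>0$ such that
\[
\sum_na_n(cy_n^2-Cx_n^2)\le\Re(Bh,h)\le\sum_na_n(Cy_n^2-cx_n^2)
\]
whenever $x_n=y_n=0$ for $n<n_0$. By the min-max principle, the $n$-th positive eigenvalue of $B$ and that
of $-B$ are both $\asymp ne^{-n\rho}$. Theorem \ref{thm:reduction} now gives the two rates $je^{-\rho j/2}$.
It also shows that on $\Ecal$ the eigenvalues approaching $k_0$ from below have the rate $ne^{-n\rho}$. By the
last assertion of Theorem \ref{thm:analytic}, $\Ge_+\le\rho$ on $\Ecal$. The values of all the radii now follow
from \eqref{radii}.
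\end{proof}

\section*{Conclusion}

The convergence of the elastic NP eigenvalues to $k_0$ is controlled by the interior Friedrichs operator,
and the convergence to $-k_0$ by the exterior one, with a correction which is quadratic in the
electro-static NP operator. On the polynomial scale the correction is negligible and the two Friedrichs
operators have the same asymptotics. This gives the optimal rate $j^{-(k+\alpha-1)}$ and the Besov
characterization. On the exponential scale the two operators reflect the continuation of the Schwarz
function to different sides of the curve. This explains why the two rates can differ, and gives the optimal
exponent $\Ge_{\p\GO}/2$.

We have not found a geometric formula for the exact exponential rate of each individual analytic curve.
For a general curve, Theorem \ref{thm:reduction} expresses this rate through an explicit compact operator,
and Corollary \ref{cor:count} determines it within a factor of four from the matrices $H_\pm$ and the
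electro-static spectrum. The exponent $\delta_\pm$ is attained in examples with $\Ge_\pm=\Ge_0$ and with
$\Ge_\pm=\infty$, but we do not know the best exponent when $\Ge_0<\Ge_\pm<\infty$. Our method is specific to
the plane. For the asymptotics on smooth surfaces in three dimensions, see \cite{Roz}.

\end{document}
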